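\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\colon\thinspace}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\area}{area}

\title{Closed hyperbolic 3-manifolds admitting positive spun ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every cusped hyperbolic 3-manifold is now known to decompose into ideal tetrahedra of positive volume. For a closed manifold the analogous object is a positive triangulation spun about closed geodesics, and it is conjectured that one does not always exist. We give a version of the Epstein-Penner construction for closed manifolds, in which a cohomology class takes the place of the horoball packing. It yields a positive spun triangulation whenever the class is maximally stretched along a geodesic link. We verify this condition for every manifold with a reflection in a homologically non-trivial surface, and for every orientable manifold with a homologically non-trivial geodesic that is short compared with the Thurston norm. We also show that the choice of geodesics matters: a sufficiently dense geodesic never supports a positive spun triangulation.
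\end{abstract}

\section{Introduction}

The convex hull construction of Epstein and Penner \cite{EP} cuts any cusped hyperbolic manifold into convex ideal polyhedra. For a long time it was unknown whether, in dimension three, one could always do the same with ideal tetrahedra of positive volume. Luo, Schleimer and Tillmann \cite{LST} showed that this is possible in a finite cover. Hodgson, Rubinstein and Segerman \cite{HRS} obtained the linear shadow of such a triangulation, a strict angle structure, under a hypothesis on homology. The problem was recently solved by Ge \cite{Ge}, who proved that the Epstein-Penner polyhedra can always be subdivided compatibly.\\

The same question can be asked of a closed hyperbolic 3-manifold $N$. Here the ideal vertices have no cusp to go to. Instead, as in Thurston's theory of Dehn filling \cite{Th}, the tetrahedra spiral towards a union $L$ of closed geodesics and fill up $N\setminus L$. If all of them have positive volume we call this a {\bf positive spun triangulation}. By Ge's theorem and Thurston's, all sufficiently long fillings of a fixed cusped manifold have one, and many more examples are known by computer. On the other hand, Futer, Purcell and Schleimer \cite{FPS}, using work of Choi \cite{Choi}, have found closed geodesics about which no positive triangulation can be spun. Their examples support the conjecture that the manifold Vol3 has no positive spun triangulation at all.\\

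What is missing in the closed case is a supply of ideal polyhedra to subdivide. The Epstein-Penner construction needs a horoball at each ideal vertex, and the stabiliser of the endpoint of a closed geodesic preserves no horoball. In this paper we use a cohomology class to cancel this failure. Write $\ell(\gamma)$ for the length of a closed geodesic $\gamma$. Our main result is the following.

\begin{thm}\label{main}
Let $N$ be a closed hyperbolic 3-manifold and $L$ a non-empty finite set of primitive oriented closed geodesics. Suppose that there are $\phi\in H^1(N;\R)$ and $\eta>0$ such that
\begin{equation}\label{gap}
\ell(\gamma)=\phi(\gamma)\ \text{ for }\gamma\in L,\qquad \ell(\gamma)\geq\phi(\gamma)+\eta\ \text{ for }\gamma\notin L,
\end{equation}
where $\gamma$ runs over the primitive oriented closed geodesics. Then the geodesics in $L$ are simple and disjoint, and $N$ has a positive triangulation spun about $L$.
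\end{thm}

\begin{cor}\label{cor:angle}
If in addition $N$ is orientable, then $N\setminus L$ has an ideal triangulation with a strict angle structure in which each meridian has rotational holonomy $2\pi$, and whose volume is that of $N$.
\end{cor}
\begin{proof}
Take the dihedral angles of the tetrahedra given by Theorem \ref{main}. The hyperbolic metric extends smoothly across $L$, so a suitably oriented meridian has holonomy $2\pi$. The tetrahedra cover all of $N$ apart from $L$, which has measure zero.
\end{proof}

So non-peripheral homology, which is the obstruction in \cite{HRS}, is the resource that we use here. We verify the hypothesis for two large classes of manifolds.

\begin{thm}\label{reflection}
Let $N$ be a closed hyperbolic 3-manifold with an isometric involution. Suppose that some co-oriented union of two-dimensional components of the fixed set is non-zero in $H^1(N;\R)$. Then $N$ has a positive spun triangulation. In particular this holds for the double of any compact hyperbolic 3-manifold with disconnected totally geodesic boundary.
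\end{thm}

\begin{thm}\label{short}
There is a universal constant $K$ with the following property. Let $N$ be a closed orientable hyperbolic 3-manifold, let $\psi\in H^1(N;\Z)$ have Thurston norm $\|\psi\|$, and suppose that some closed geodesic $\gamma$ satisfies $|\psi(\gamma)|>K\|\psi\|\,\ell(\gamma)$. Then $N$ has a positive triangulation spun about cores of Margulis tubes.
\end{thm}

The first class need not contain short geodesics, and the constant in the second does not depend on any cusped manifold being filled.\\

These results do not settle the closed case. They say nothing about rational homology spheres such as Vol3. When the first Betti number is positive, every non-zero class can be scaled so that $\sup\phi(\gamma)/\ell(\gamma)=1$. It is then maximally stretched along a geodesic lamination, by ideas going back to Thurston \cite{Thstretch}; see Gu\'eritaud and Kassel \cite{GK} and Daskalopoulos and Uhlenbeck \cite{DU}. Condition \eqref{gap} says that this lamination is a finite union of closed geodesics. We know of no manifold with positive first Betti number for which this fails for every class, but we have not proved that there is none. For a general lamination we obtain only a partition into convex ideal sets (Proposition \ref{partition}).\\

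The construction goes as follows. The forward endpoint of a lift of $\gamma$ is represented by a null vector in Minkowski space, which the corresponding deck transformation multiplies by $e^{\ell(\gamma)}$. If we let each deck transformation $g$ act as $e^{-\phi(g)}g$, then for $\gamma\in L$ this vector is fixed, just as for a cusp. Its orbit need not be discrete, but \eqref{gap} forces the accumulation points to lie a definite distance behind the boundary of the convex hull. The faces of the hull are then finite ideal polyhedra, which tile the complement of $L$, and Ge's theorem subdivides them. Twisting the linear action by a cohomology class is not a new device; it appears for example in work of Barbot \cite{Barbot}. Our arguments about calibrated geodesics are modelled on weak KAM theory \cite{Fathi}, and we prove what we need directly.\\

The sections are arranged as follows. Section \ref{sec:defs} defines spun decompositions and calibrations, and section \ref{sec:spectrum} shows that \eqref{gap} is equivalent to the existence of a calibration for $L$. Section \ref{sec:detour} is a detour, in which we write down a calibration for a manifold with a reflection. In section \ref{sec:voronoi} we associate a Voronoi decomposition to a calibrated link, and in section \ref{sec:dual} we show that its dual cells tile the complement of the link. Up to this point the dimension is arbitrary. In section \ref{sec:triang} we return to dimension three, prove Theorems \ref{main} and \ref{reflection}, and give infinitely many geodesics that support no positive triangulation. Section \ref{sec:short} proves Theorem \ref{short}. Section \ref{sec:gen} treats higher dimensions and general laminations.

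\section{Definitions}\label{sec:defs}

Throughout, $N=\H^n/\Gamma$ is a closed hyperbolic manifold with $n\geq3$. We regard a class $\phi\in H^1(N;\R)$ as a homomorphism $\Gamma\to\R$, and write $\ell(g)$ for the translation length of $g\in\Gamma$.

\subsection{Minkowski space}

Give $\R^{n+1}$ the form $x\cdot y=x_0y_0-x_1y_1-\dots-x_ny_n$. Then $\H^n=\{x\cdot x=1,\ x_0>0\}$ and $x\cdot y=\cosh d(x,y)$. A point at infinity is a ray of future-pointing null vectors. The convex hull in $\H^n$ of the points at infinity represented by $v_1,\dots,v_k$ is the intersection of $\H^n$ with the cone of non-negative combinations of the $v_i$.

\subsection{Spun decompositions}

A {\bf geodesic link} $L\subset N$ is a non-empty finite union of disjoint oriented simple closed geodesics. Let $\LL$ be the set of oriented lines in $\H^n$ covering its components, and $\widetilde L$ their union. We write $\sigma^-$ and $\sigma^+$ for the backward and forward endpoints of $\sigma\in\LL$.

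Fix $r_0>0$ such that distinct lines of $\LL$ are more than $2r_0$ apart. Distinct lines of $\LL$ have no endpoint in common, and no non-trivial element of $\Gamma$ preserves two of them. Since $\Gamma$ is torsion free, it follows that a finite subset of $\LL$ with at least two elements has trivial stabiliser.

\begin{defn}\label{def:spun}
A {\bf polyhedral decomposition spun about $L$} is a $\Gamma$-invariant family of $n$-dimensional convex polyhedra in $\H^n$ such that:
\begin{enumerate}
\item each is the convex hull of finitely many of the points $\sigma^+$, $\sigma\in\LL$, and there are finitely many orbits of polyhedra;
\item any two are disjoint or meet in a common face;
\item their union is $\H^n\setminus\widetilde L$, and the family is locally finite in this open set.
\end{enumerate}
If all of the polyhedra are simplices, it is a {\bf positive triangulation spun about $L$}.
\end{defn}

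When $n=3$, a positive spun triangulation descends to an ideal triangulation of $N\setminus L$ by tetrahedra of positive volume. These give the incomplete structure whose completion is $N$. Their dihedral angles form a {\bf strict angle structure}: they are positive, agree on opposite edges, and sum to $\pi$ at each corner of a tetrahedron and to $2\pi$ around each edge.

\subsection{Calibrations}

\begin{defn}
A {\bf potential} for $\phi$ is a 1-Lipschitz function $F\co\H^n\to\R$ such that $F(gx)=F(x)+\phi(g)$ for all $g\in\Gamma$. The {\bf defect} of the oriented geodesic segment from $x$ to $y$ is
$$d(x,y)-\big(F(y)-F(x)\big).$$
It is non-negative, $\Gamma$-invariant and additive along a geodesic, so oriented rays and lines also have a defect, in $[0,\infty]$. A segment, ray or line is {\bf calibrated} if its defect is zero. We say that $F$ {\bf calibrates} the geodesic link $L$ if the calibrated lines are precisely the lines of $\LL$.
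\end{defn}

\begin{lemma}\label{basic}
Let $F$ be a potential.
\begin{enumerate}
\item A calibrated line contains every calibrated segment that it meets, with the same orientation.
\item Let $p_i$ be a point on an oriented geodesic $\alpha_i$. Suppose that for each $T$, the segment of $\alpha_i$ of radius $T$ about $p_i$ exists for large $i$ and has defect tending to zero. Then there are calibrated lines whose distance from $p_i$ tends to zero.
\end{enumerate}
\end{lemma}
\begin{proof}
If the segments from $x$ to $y$ and from $y$ to $z$ are calibrated, then $d(x,z)\geq F(z)-F(x)=d(x,y)+d(y,z)$. So there is no corner at $y$, which gives the first claim. For the second, use $\Gamma$ to move the $p_i$ into a compact set. Every subsequence then has a further subsequence along which $\alpha_i$ converges to a calibrated line through the limit of the $p_i$.
\end{proof}

\section{Calibrations from the length spectrum}\label{sec:spectrum}

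\begin{prop}\label{equiv}
A class $\phi$ and a non-empty finite set $L$ of primitive oriented closed geodesics satisfy \eqref{gap} for some $\eta>0$ if and only if $L$ is a geodesic link calibrated by a potential for $\phi$.
\end{prop}

\begin{proof}
Assume \eqref{gap}. Then $|\phi(g)|\leq\ell(g)$ for all $g\in\Gamma$. For $p\in\H^n$ put
$$H_p(x)=\inf_{g\in\Gamma}\big(d(gp,x)+\phi(g)\big).$$
Each term is at least $\ell(g)+\phi(g)-d(p,x)\geq-d(p,x)$. Hence $H_p$ is finite, it is a potential, and $H_p(p)=0$. Also $|H_p-H_q|\leq d(p,q)$. Choose a base point $o$ and a dense sequence $p_1,p_2,\ldots$ in $\H^n$, and set
$$F=\sum_{k\geq1}2^{-k}\big(H_{p_k}-H_{p_k}(o)\big).$$
This is a potential. A line calibrated by $F$ is calibrated by each $H_{p_k}$, and so by every $H_p$.

If $g$ translates along a lift of a geodesic of $L$ in the positive direction, then $F(gx)-F(x)=\ell(g)=d(x,gx)$ for $x$ on that lift. So these lifts are calibrated, and Lemma \ref{basic}(1) shows that $L$ is a geodesic link.

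Conversely let $\sigma$ be any calibrated line. Take $p\in\sigma$, and let $y$ be the point of $\sigma$ at distance one behind $p$. Then $H_p(y)=-1$, so there are $g_i$ with $d(g_ip,y)+\phi(g_i)\to-1$. Clearly $g_i\neq1$ for large $i$. With $h_i=g_i^{-1}$ we get
$$0\leq\ell(h_i)-\phi(h_i)\leq d(p,h_ip)-\phi(h_i)\leq d(g_ip,y)+1+\phi(g_i)\longrightarrow0.$$
By \eqref{gap}, for large $i$ the axis of $h_i$ belongs to $\LL$. Moreover $d(p,h_ip)-\ell(h_i)\to0$. If $p$ is at distance $\rho_i$ from the axis, then
$$\cosh d(p,h_ip)\geq\cosh\ell(h_i)+(\cosh\ell(h_i)-1)\sinh^2\rho_i.$$
As $\ell(h_i)$ is at least the systole $s$ of $N$, we conclude that $\rho_i\to0$. Thus $p\in\widetilde L$, and $\sigma\in\LL$ by Lemma \ref{basic}(1).

Now suppose that $F$ calibrates $L$. The defect of one period of a closed geodesic $\gamma$ is $\ell(\gamma)-\phi(\gamma)$, which therefore vanishes on $L$ and is never negative. Suppose that it tends to zero along a sequence $\gamma_i\notin L$. A segment of radius $T$ on a lift of $\gamma_i$ has defect at most $(2T/s+1)(\ell(\gamma_i)-\phi(\gamma_i))$. By Lemma \ref{basic}(2), for large $i$ the whole lift lies within $r_0$ of $\widetilde L$. It then lies within $r_0$ of a single line of $\LL$, and so equals that line. The orientations agree because $\phi(\gamma_i)>0$. This contradicts $\gamma_i\notin L$.
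\end{proof}

\section{A detour into manifolds with a reflection}\label{sec:detour}

In the presence of a reflection, a calibration can be written down by hand.

\begin{prop}\label{prop:reflection}
Let $\iota$ be an isometric involution of $N$. Let $S$ be a co-oriented union of codimension one components of its fixed set, whose class $\psi\in H^1(N;\Z)$ is non-zero. Then a potential for some positive multiple of $\psi$ calibrates a geodesic link.
\end{prop}

\begin{proof}
The preimage of $S$ is a locally finite family of disjoint co-oriented hyperplanes. Call a hyperplane on the boundary of a complementary region $\Omega$ {\bf incoming} if its co-orientation points into $\Omega$, and {\bf outgoing} otherwise. Number the regions by integers $k(\Omega)$ that go up by one on crossing an outgoing hyperplane. Then $k(g\Omega)=k(\Omega)+\psi(g)$.

Since $\psi\neq0$, the function $k$ is unbounded, so some region has hyperplanes of both kinds. Let $d$ be the least distance between an incoming and an outgoing hyperplane of the same region. By cocompactness $d>0$, and $d$ is realised by finitely many orbits of common perpendiculars. We call these the {\bf shortest arcs}, and orient them from the incoming to the outgoing hyperplane.

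On a region with hyperplanes of both kinds, let $A$ and $B$ be the distances to the union of its incoming hyperplanes and to the union of its outgoing hyperplanes, respectively. Define
$$F=d\Big(k(\Omega)+\frac{A}{A+B}\Big).$$
If $\Omega$ has no outgoing hyperplane put $F=d\,k(\Omega)$, and if it has no incoming hyperplane put $F=d\,(k(\Omega)+1)$. These formulae agree along the hyperplanes. The pointwise Lipschitz constant of the first is at most $d/(A+B)$. This is at most one, with equality only on shortest arcs. So $F$ is a potential for $d\psi$, and the shortest arcs are calibrated. A calibrated line is not contained in a hyperplane, where $F$ is constant. It must therefore meet a shortest arc, and by Lemma \ref{basic}(1) it contains that arc.

Reflection in any one of the hyperplanes is a lift of $\iota$. It preserves the family and reverses every co-orientation. So the mirror image of a shortest arc in the hyperplane at either of its ends is another shortest arc, continuing the first in the same direction. Thus each shortest arc extends to a calibrated line made up of shortest arcs. Two of the arcs on this line lie in the same orbit, so the line covers a closed geodesic. There are finitely many orbits of such lines, and by Lemma \ref{basic}(1) they are pairwise disjoint.
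\end{proof}

\begin{ex}\label{ex:double}
Let $N$ be the double of a compact connected hyperbolic manifold $W$ whose boundary is totally geodesic and disconnected. Let $S$ be one boundary component. It does not separate $N$, so Proposition \ref{prop:reflection} applies. The link consists of the doubles of the shortest paths in $W$ from $S$ to $\partial W\setminus S$.
\end{ex}

\section{The Voronoi decomposition of a calibrated link}\label{sec:voronoi}

In this section and the next, $F$ is a potential for $\phi$ that calibrates a geodesic link $L$. Parametrise each $\sigma\in\LL$ by arc length so that $F(\sigma(t))=t$, and write
$$\sigma(t)=\tfrac12\big(e^tv_\sigma+e^{-t}w_\sigma\big)$$
with $v_\sigma$ and $w_\sigma$ null. The vector $v_\sigma$ represents $\sigma^+$. From $F(g\sigma(t))=t+\phi(g)$ we obtain
\begin{equation}\label{twisted}
v_{g\sigma}=e^{-\phi(g)}\,g\,v_\sigma .
\end{equation}
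Let $\delta_\sigma(x)$ be the defect of the ray from $x$ to $\sigma^+$. This ray is asymptotic to $\sigma$, so
\begin{equation}\label{delta}
\delta_\sigma(x)=\lim_{t\to\infty}\big(d(x,\sigma(t))-t\big)+F(x)=\log(x\cdot v_\sigma)+F(x).
\end{equation}
Thus $\delta_\sigma$ is non-negative and 2-Lipschitz, it vanishes on $\sigma$, and $\delta_{g\sigma}(gx)=\delta_\sigma(x)$.

\begin{lemma}\label{asymptotic}
An oriented ray of finite defect is asymptotic to a line $\tau\in\LL$. Its endpoint at infinity is $\tau^+$ if it is oriented towards infinity, and $\tau^-$ if it is oriented away from infinity.
\end{lemma}
\begin{proof}
The defects of the tails of the ray tend to zero. By Lemma \ref{basic}(2), some tail lies within $r_0$ of $\widetilde L$, and hence within $r_0$ of a single line $\tau$. The function $F$ tends to $+\infty$ along the ray in the first case, and to $-\infty$ in the second. This identifies the endpoint.
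\end{proof}

The next lemma says that there is a definite cost to leaving one line of $\LL$ for another.

\begin{lemma}\label{switch}
There are $r,\kappa>0$ such that, if $x$ lies within $r$ of $\tau\in\LL$, then $\delta_\tau(x)<\kappa\leq\delta_\sigma(x)$ for every $\sigma\in\LL\setminus\{\tau\}$.
\end{lemma}
\begin{proof}
We first arrange the second inequality. If this is impossible, there are $x_i$ and $\sigma_i\neq\tau_i$ with $d(x_i,\tau_i)\to0$ and $\delta_{\sigma_i}(x_i)\to0$. Since $\sigma_i^+$ is not an endpoint of $\tau_i$, the ray from $x_i$ to $\sigma_i^+$ has a first point $y_i$ at distance $r_0$ from $\tau_i$. Then $d(y_i,\widetilde L)=r_0$.

If $d(x_i,y_i)\to\infty$ along a subsequence, this contradicts Lemma \ref{basic}(2). Otherwise we apply elements of $\Gamma$ and pass to a limit. We get a calibrated segment that starts on a line of $\LL$ and ends at distance $r_0$ from it, contradicting Lemma \ref{basic}(1).

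Finally $\delta_\tau(x)\leq2d(x,\tau)$, so the first inequality holds after shrinking $r$.
\end{proof}

Put $\delta=\inf_\sigma\delta_\sigma$. This function is 2-Lipschitz and $\Gamma$-invariant, hence bounded.

\begin{lemma}\label{locfin}
If $x_i\to x$ and the lines $\sigma_i\in\LL$ are distinct, then $\liminf\delta_{\sigma_i}(x_i)\geq\delta(x)+\kappa$.
\end{lemma}
\begin{proof}
We may assume that $\delta_{\sigma_i}(x_i)$ has a finite limit, and that the rays $p_i(t)$ from $x_i$ to $\sigma_i^+$ converge to a ray $p(t)$ from $x$. The limit ray has finite defect, so it ends at $\tau^+$ for some $\tau\in\LL$. Fix $T$ so large that $d(p(T),\tau)<r$. For large $i$ we have $d(p_i(T),\tau)<r$ and $\sigma_i\neq\tau$. By Lemma \ref{switch},
$$\delta_{\sigma_i}(x_i)=\operatorname{defect}\big(p_i[0,T]\big)+\delta_{\sigma_i}(p_i(T))\geq\operatorname{defect}\big(p_i[0,T]\big)+\kappa .$$
Letting first $i$ and then $T$ tend to infinity, the right side tends to $\delta_\tau(x)+\kappa\geq\delta(x)+\kappa$.
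\end{proof}

It follows that the set
$$S(x)=\{\sigma\in\LL:\delta_\sigma(x)=\delta(x)\}$$
is finite and non-empty, and that $S(x')\subset S(x)$ for all $x'$ near $x$. We also have $S(gx)=gS(x)$. By \eqref{delta}, $S(x)$ is the set of $\sigma$ attaining the minimum
$$m(x)=\min_{\sigma\in\LL}\,x\cdot v_\sigma=e^{\delta(x)-F(x)}.$$
By Lemma \ref{switch}, $S(x)=\{\tau\}$ within distance $r$ of $\tau$.

\begin{defn}
A point $x\in\H^n$ is a {\bf Voronoi vertex} if the vectors $v_\sigma$, $\sigma\in S(x)$, span $\R^{n+1}$.
\end{defn}

\begin{lemma}\label{vertices}
There are finitely many orbits of Voronoi vertices. If $|S(x)|\geq2$, then $S(x)\subset S(x')$ for some Voronoi vertex $x'$.
\end{lemma}
\begin{proof}
Let $X\subset\H^n$ be a compact set whose translates cover $\H^n$. Only finitely many sets occur as $S(x)$ for $x\in X$. A Voronoi vertex $x$ is determined by $S(x)$, since the differences $v_\sigma-v_\tau$ with $\sigma,\tau\in S(x)$ span $x^\perp$. This proves the first claim, and shows also that $|S(x)|$ is bounded.

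Suppose that $|S(x)|\geq2$, and consider $Q=\{x':S(x)\subset S(x')\}$. This set is closed. If $x'\in Q$ and $gx'\in X$, then $gS(x)$ is one of finitely many subsets of $\LL$. As $S(x)$ has trivial stabiliser, there are only finitely many such $g$. So $Q$ is compact.

Choose $x'\in Q$ with $|S(x')|$ as large as possible. If $x'$ is not a Voronoi vertex, then the differences of the $v_\sigma$, $\sigma\in S(x')$, do not span $x'^\perp$. Hence there is a line through $x'$ along which the functions $\delta_\sigma$, $\sigma\in S(x')$, all agree. Let $x''$ be the last point on this line, in one direction, with $S(x')\subset S(x'')$. It exists because $Q$ is compact, and maximality gives $S(x'')=S(x')$. At points of the line just beyond $x''$, the set $S$ is a non-empty subset of $S(x')$. It must be all of $S(x')$, since these functions agree there. This contradicts the choice of $x''$.
\end{proof}

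\section{The dual ideal polyhedra}\label{sec:dual}

Let $D(x)\subset\H^n$ be the convex hull of the points $\sigma^+$ with $\sigma\in S(x)$. It is an $n$-dimensional ideal polyhedron exactly when $x$ is a Voronoi vertex. To find the polyhedron containing a given point $y\in\H^n$, we minimise
$$G_y(x)=\log\frac{2\,x\cdot y}{m(x)}=\log\big(2\cosh d(x,y)\big)+U(x),$$
where $U=-\log m=F-\delta$. The function $U$ is 1-Lipschitz, being the maximum of the functions $-\log(x\cdot v_\sigma)$. Therefore
\begin{equation}\label{lower}
G_y(x)>d(x,y)+U(x)\geq U(y).
\end{equation}

\begin{lemma}\label{duality}
The point $y$ lies in $D(x)$ if and only if $x$ minimises $G_y$. For any $x$ and $x'$, the intersection $D(x)\cap D(x')$ is empty or is a face of both.
\end{lemma}
\begin{proof}
Suppose that $y=\sum_{\sigma\in S(x)}a_\sigma v_\sigma$ with $a_\sigma\geq0$. For every $x'$ we have
\begin{equation}\label{support}
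\frac{x'\cdot y}{m(x')}\geq\sum a_\sigma=\frac{x\cdot y}{m(x)},
\end{equation}
so $x$ minimises $G_y$.

Suppose instead that $y$ is not in the cone spanned by these vectors. Then there is $u\in\R^{n+1}$ with $u\cdot y<0$ and $u\cdot v_\sigma\geq0$ for all $\sigma\in S(x)$. Extend $m$ to future timelike vectors by the same formula, so that $G_y$ is invariant under scaling. Near $x$ the minimum defining $m$ is attained in $S(x)$. For small $\epsilon>0$ we thus have $m(x+\epsilon u)\geq m(x)$ and $(x+\epsilon u)\cdot y<x\cdot y$. So $x$ does not minimise $G_y$.

If $y\in D(x)\cap D(x')$, then equality holds in \eqref{support}, and every $\sigma$ with $a_\sigma>0$ belongs to $S(x')$. The intersection is therefore the hull of the points $\sigma^+$ with $\sigma\in S(x)\cap S(x')$. This is the face of $D(x)$ on which the linear function $v\mapsto x'\cdot v/m(x')-x\cdot v/m(x)$, non-negative on $D(x)$, vanishes. The same holds with $x$ and $x'$ exchanged.
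\end{proof}

\begin{lemma}\label{proper}
If $y\in\widetilde L$, then $G_y$ has no minimum. If $y\notin\widetilde L$, then every minimising sequence for $G_y$ is bounded.
\end{lemma}
\begin{proof}
Let $y\in\tau\in\LL$. On $\tau$ we have $U=F$, so $G_y(\tau(t))\to U(y)$ as $t\to-\infty$. By \eqref{lower}, this is the infimum and it is not attained.

Now let $y\notin\widetilde L$, and suppose that a minimising sequence $x_i$ goes to infinity. We may assume that the segments from $y$ to $x_i$ converge to a ray $p(t)$. Since $U$ is 1-Lipschitz, $t+U$ is non-decreasing along each of these segments, where $t$ is the distance from $y$. With \eqref{lower} this gives
\begin{equation}\label{atinfinity}
\inf G_y\geq T+U(p(T))\qquad\text{for all }T\geq0.
\end{equation}
As $F-U$ is bounded, $T+F(p(T))$ is bounded above. So the ray, oriented towards $y$, has finite defect. By Lemma \ref{asymptotic} it comes from $\tau^-$ for some $\tau\in\LL$. The difference between $G_y(p(T))$ and $T+U(p(T))$ tends to zero, so \eqref{atinfinity} shows that
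\begin{equation}\label{limit}
\inf G_y\geq\lim_{T\to\infty}G_y(p(T)).
\end{equation}

Use upper half-space coordinates $(z,h)\in\R^{n-1}\times\R_{>0}$ with $\tau^-=0$ and $\tau^+=\infty$. Write $y=(z_y,h_y)$, and note that $z_y\neq0$ because $y\notin\tau$. Within distance $r$ of $\tau$ we have $m(x)=x\cdot v_\tau$, which is a constant multiple of $1/h$. In this region, therefore,
$$e^{G_y(z,h)}=C\big(|z-z_y|^2+h^2+h_y^2\big)$$
for a constant $C>0$. The points $p(T)$ eventually lie in the region and tend to the origin. So $e^{G_y(p(T))}\to C(|z_y|^2+h_y^2)$.

Choose $b>|z_y|/\sinh r$. Then for every $\epsilon>0$ the point $(\epsilon z_y,\epsilon b)$ also lies within $r$ of $\tau$, and there
$$e^{G_y}=C\big((1-\epsilon)^2|z_y|^2+\epsilon^2b^2+h_y^2\big).$$
For small $\epsilon$ this is less than $C(|z_y|^2+h_y^2)$, which contradicts \eqref{limit}.
\end{proof}

\begin{thm}\label{polyhedra}
Let $L$ be a calibrated geodesic link in a closed hyperbolic $n$-manifold. As $x$ runs over the Voronoi vertices, the polyhedra $D(x)$ form a polyhedral decomposition spun about $L$.
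\end{thm}
\begin{proof}
Conditions (1) and (2) of Definition \ref{def:spun} follow from Lemmas \ref{vertices} and \ref{duality}. By Lemmas \ref{duality} and \ref{proper}, no $D(x)$ meets $\widetilde L$, and each $y\notin\widetilde L$ lies in some $D(x)$. For this $x$ we have $|S(x)|\geq2$, since $y$ is not a null vector. By Lemma \ref{vertices} we may then take $x$ to be a Voronoi vertex.

For local finiteness, suppose that $y_i\in D(x_i)$ and $y_i\to y\notin\widetilde L$, where the $x_i$ are Voronoi vertices. Then $x_i$ minimises $G_{y_i}$, and $|G_{y_i}-G_y|\leq d(y_i,y)$. So $x_i$ is a minimising sequence for $G_y$, and is bounded. A bounded set contains only finitely many Voronoi vertices.
\end{proof}

\begin{rmk}
If $L$ is connected, then \eqref{twisted} determines the vectors $v_\sigma$ up to one common factor. In this case the decomposition depends only on $\phi$, just as the Epstein-Penner decomposition of a manifold with one cusp is canonical.
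\end{rmk}

\section{Triangulations from spun polyhedra}\label{sec:triang}

We now take $n=3$. The subdivision into tetrahedra is provided by the following result.

\begin{thm}[Ge {\cite[Theorem 1.2]{Ge}}]\label{Ge}
Suppose that the two-dimensional faces of finitely many three-dimensional convex polyhedra are paired by affine homeomorphisms. Then the polyhedra can be subdivided into tetrahedra, without new vertices, so that the subdivisions match under every face pairing.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{equiv}, $L$ is a calibrated geodesic link, so Theorem \ref{polyhedra} applies. For each Voronoi vertex $x$, let $P(x)\subset\R^4$ be the affine convex hull of the vectors $v_\sigma$ with $\sigma\in S(x)$. This is a three-dimensional convex polyhedron in the hyperplane $\{v:x\cdot v=m(x)\}$. With its vertices removed, it projects radially onto $D(x)$. By \eqref{twisted}, the linear map $e^{-\phi(g)}g$ carries $P(x)$ to $P(gx)$.

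Each two-dimensional face of a polyhedron $D(x)$ is a face of exactly one other, since the polyhedra form a locally finite face to face tiling of an open set. Polyhedra and faces have trivial stabilisers. So if we choose one $P(x)$ from each orbit, the maps $e^{-\phi(g)}g$ pair their faces by affine homeomorphisms. Subdivide these polyhedra using Theorem \ref{Ge}, and extend equivariantly.

The vertices of each tetrahedron are affinely independent and lie in a hyperplane that misses the origin. They are therefore linearly independent, and the tetrahedron projects to an ideal tetrahedron of positive volume. These ideal tetrahedra subdivide the polyhedra $D(x)$ compatibly, so they form a positive triangulation spun about $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflection}]
Combine Propositions \ref{prop:reflection} and \ref{equiv} with Theorem \ref{main}. The statement about doubles is Example \ref{ex:double}.
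\end{proof}

Any theorem of this kind must select its geodesics with some care, as the next observation shows.

\begin{prop}\label{dense}
There is a universal $\epsilon>0$ such that, if the tangent vectors to a geodesic link $L$ are $\epsilon$-dense in the unit tangent bundle of a closed hyperbolic 3-manifold $N$, then $N$ has no positive triangulation spun about $L$.
\end{prop}
\begin{proof}
All ideal triangles in $\H^3$ are congruent. So there is $\epsilon>0$ such that a geodesic crosses an ideal triangle whenever one of its tangent vectors is within $\epsilon$ of a unit normal at the centre of the triangle. If $L$ is $\epsilon$-dense, then $\widetilde L$ crosses every ideal triangle in $\H^3$. But the faces of a spun triangulation miss $\widetilde L$.
\end{proof}

\begin{ex}
Chinburg and Reid \cite{CR} constructed infinitely many closed hyperbolic 3-manifolds in which every closed geodesic is simple. The geodesic flow is transitive, so by the closing lemma each of these manifolds has infinitely many $\epsilon$-dense closed geodesics. None of them supports a positive spun triangulation. This gives infinitely many pairs $(N,\gamma)$ of the kind found in \cite{FPS}, by a different mechanism.
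\end{ex}

\section{Calibrating short geodesics}\label{sec:short}

\begin{proof}[Proof of Theorem \ref{short}]
The letter $C$ denotes universal constants. Take a norm minimising surface dual to $\psi$, without sphere or torus components. Give each component a triangulation with one vertex, and straighten. A component of Euler characteristic $\chi$ has $2|\chi|+2\leq3|\chi|$ triangles. So we obtain a 2-cycle $\Sigma$, dual to $\psi$, of area $A\leq3\pi\|\psi\|$.

Algebraic intersection with the preimage $\widetilde\Sigma$ defines, almost everywhere, a function $F_0\co\H^3\to\Z$ with $F_0(gx)=F_0(x)+\psi(g)$. Convolve it with a fixed smooth radial probability density supported in the unit ball. The result is a smooth function $F_1$ with the same equivariance. By the $L^1$ Poincar\'e inequality on the unit ball,
\begin{equation}\label{gradient}
|\nabla F_1(x)|\leq C\,\area\big(\widetilde\Sigma\cap B(x,1)\big).
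\end{equation}

Fix a Margulis constant, so that the thin part of $N$ is a disjoint union of tubes about closed geodesics. Call a tube {\bf deep} if its radius $R$ is at least $5$. The {\bf inner part} of a deep tube is the set of points at distance $\rho<R-4$ from its core, and its {\bf collar} is the set where $R-4\leq\rho\leq R-3$. Every point outside the inner parts is within distance $5$ of the thick part, so the injectivity radius there has a universal lower bound. By \eqref{gradient},
\begin{equation}\label{thick}
|\nabla F_1|\leq CA\qquad\text{outside the inner parts.}
\end{equation}

We now modify $F_1$ in a deep tube with core $c$. On a lift of the tube, let $z$ be the signed position of the nearest point on the axis, and put
$$h=\frac{\psi(c)}{\ell(c)}\,z,\qquad\text{so that}\qquad|\nabla h|=\frac{|\psi(c)|}{\ell(c)\cosh\rho}.$$
The difference $f=F_1-h$ descends to the tube. Let $T$ be one of the flat tori $\{\rho=\text{constant}\}$ in the collar. Its injectivity radius has a universal lower bound, because $\rho\geq1$ and the same is true of $N$ along $T$. Hence $\area(T)\geq1/C$ and $\operatorname{diam}(T)\leq C\area(T)$.

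A unit ball in $\H^3$ that meets a lift of $T$ lies inside the corresponding lifted tube. So it meets only that lift, and does so in a set of bounded area and bounded intrinsic diameter. This set maps to $T$ with bounded multiplicity, and a minimising geodesic segment $\alpha$ of $T$ spends bounded length in its image. Integrating \eqref{gradient} and exchanging the order of integration, we find
\begin{equation}\label{integrals}
\int_T|\nabla F_1|\leq CA,\qquad\int_\alpha|\nabla F_1|\leq CA.
\end{equation}
The unit vector field in the direction of $\nabla z$ is parallel on $T$, so the derivative of $f$ along it has mean zero. The first bound in \eqref{integrals} therefore gives $|\nabla h|\leq CA/\area(T)$ on $T$. In particular $|\nabla h|\leq CA$ and $\int_\alpha|\nabla h|\leq CA$. With the second bound, this shows that $f$ varies by at most $CA$ on $T$. By \eqref{thick}, the same holds on the whole collar.

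Let $f_0$ be a value of $f$ on the collar. Let $\theta(\rho)$ be zero for $\rho\leq R-4$, one for $\rho\geq R-3$, and linear in between. In each deep tube, replace $F_1$ by
$$h+f_0+\theta(\rho)(f-f_0).$$
The resulting function $F_2$ is again equivariant for $\psi$. There is a universal $C_0$ such that its pointwise Lipschitz constant is at most $C_0A$ outside the inner parts. In the inner part about $c$, it equals $|\psi(c)|/(\ell(c)\cosh\rho)$.

Put $K=3\pi C_0$, and let $\mu$ be the largest value of $|\psi(c)|/\ell(c)$ over the cores of deep tubes, or zero if there are none. Applying the Lipschitz bound along $\gamma$ gives
$$C_0A\leq K\|\psi\|<\frac{|\psi(\gamma)|}{\ell(\gamma)}\leq\max\{C_0A,\mu\}.$$
So $\mu>C_0A$. It follows that $F_2/\mu$ is a potential for $\psi/\mu$. Its calibrated lines are exactly the lifts of the cores that realise $\mu$, oriented so that $\psi$ is positive on them. Proposition \ref{equiv} and Theorem \ref{main} complete the proof.
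\end{proof}

\section{Generalisations}\label{sec:gen}

\subsection{Higher dimensions}

Theorem \ref{polyhedra} holds in every dimension, whereas Theorem \ref{Ge} is three-dimensional. In higher dimensions we can subdivide after passing to a cover, by the method of \cite{LST}.

\begin{cor}
For every $n\geq3$ there are closed hyperbolic $n$-manifolds with positive spun triangulations.
\end{cor}
\begin{proof}
Millson \cite{Millson} constructed closed orientable hyperbolic $n$-manifolds containing a two-sided non-separating totally geodesic hypersurface. Cut along it and double. By Example \ref{ex:double} and Theorem \ref{polyhedra}, the result has a spun polyhedral decomposition.

The stabiliser $\Gamma_\sigma$ of $\sigma^+$ is the intersection of $\Gamma$ with an algebraic subgroup, so it is separable in $\Gamma$ \cite{Bergeron}. There are finitely many orbits of pairs $\sigma\neq g\sigma$ giving vertices of a common polyhedron. We can therefore choose a normal subgroup $\Gamma'$ of finite index with $g\notin\Gamma'\Gamma_\sigma$ for each such pair. The vertices of each polyhedron then lie in distinct $\Gamma'$-orbits.

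Order the orbits. In increasing order of dimension, triangulate each face by coning from its least vertex over those of its facets that do not contain that vertex. These subdivisions are compatible and $\Gamma'$-invariant.
\end{proof}

\subsection{Dealing with leaves that are not closed}

Without \eqref{gap}, the convex hull still makes sense, and gives the following weaker statement.

\begin{prop}\label{partition}
Let $N=\H^n/\Gamma$ be any closed hyperbolic manifold with positive first Betti number. Then $\H^n$ has a $\Gamma$-invariant partition into more than one part, in which each part is the relative interior of the convex hull of a set of points at infinity.
\end{prop}
\begin{proof}
Take a non-zero class $\phi$, scaled so that $\sup\phi(g)/\ell(g)=1$. The functions $H_p$ of section \ref{sec:spectrum} are potentials; let $F$ be one of them. There are axes with arbitrarily small defect per unit length. They contain arbitrarily long segments of arbitrarily small defect, so by Lemma \ref{basic}(2) calibrated lines exist.

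Define $v_\sigma$ for each calibrated line $\sigma$ as in section \ref{sec:voronoi}, and let $V$ be the closure of the set of these vectors. The inequality $x\cdot v_\sigma\geq e^{-F(x)}$ keeps $V$ away from the origin. Let $Z$ be the closed future cone, and $Y$ the closed convex hull of $V+Z$. It is invariant under the maps $e^{-\phi(g)}g$, and each future timelike ray meets $\partial Y$ exactly once.

The extreme points of $Y$ lie in $V$, by \cite[Theorem 18.6]{Rock}. A half-line in $\partial Y$ has null direction, since a half-line in $Y$ with timelike direction enters the interior. So each proper face of $Y$ is generated by null points and null directions \cite[Theorem 18.5]{Rock}. Projecting the relative interiors of the faces to $\H^n$ gives the partition. If it had only one part, then the corresponding face would span an invariant affine hyperplane. This is impossible, because $\Gamma$ acts irreducibly on $\R^{n+1}$.
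\end{proof}

\begin{rmk}
We make no claim that this partition is finite modulo $\Gamma$, or that its $n$-dimensional parts have full measure. Asking that a given class be maximally stretched along closed geodesics resembles the finiteness conjecture of Lagarias and Wang \cite{LW} for products of matrices. That conjecture fails for exceptional real parameters \cite{BM}, so we do not expect \eqref{gap} to hold for every normalised class. Theorem \ref{main} needs only one class. It would be interesting to know whether every closed hyperbolic 3-manifold with positive first Betti number has one.
\end{rmk}

\end{document}
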